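\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\renewcommand{\a}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\EQ}{\E_{\Q}}
\newcommand{\FF}{\mathcal F}
\newcommand{\RR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\bT}{\bar\Theta}
\allowdisplaybreaks

\begin{document}
\title[Random $r$-SAT near the threshold]{Structure of random $r$-SAT\\ near the satisfiability threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scott and Sorkin showed that, below the pure literal threshold, a random $r$-SAT formula conditioned to be unsatisfiable typically has just one minimal unsatisfiable subformula (MUF), of the least possible excess. For every $r\ge3$ we find where this description stops being true. It holds until the density comes within $\sigma\sqrt{2\ex_1\log n/n}$ of the median satisfiability threshold, where $\ex_1=(r-2)2^r+1$ and $\sigma=\sigma(r)>0$. The constant is sharp: closer to the threshold, every MUF typically has linear size. We locate in the same way the transition for each larger excess, and for each term in the asymptotic expansion of the probability of unsatisfiability. The main step is to show that, at distance $\Delta$ below the threshold with $n^{-1/2}\ll\Delta\ll1$, a MUF of linear size occurs with probability $\exp(-(1+o(1))n\Delta^2/2\sigma^2)$.
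\end{abstract}
\maketitle

\section{Introduction}

Fix $r\ge3$. The random formula $F\in\FF^r_{n,p}$ has $n$ variables and includes every $r$-clause on them independently with probability $p=\a n^{-(r-1)}$. Write $\a_n$ for the value of $\a$ at which $F$ is satisfiable with probability $1/2$. Friedgut \cite{Fri} proved that the transition at $\a_n$ is sharp. Convergence of $\a_n$ was proved for large $r$ by Ding, Sly and Sun \cite{DSS}, and for all $r$ by Carenini \cite{Car2}; see also \cite{OA1,Pan,AV}. The transition has width of order $n^{-1/2}$, the lower bound being due to Wilson \cite{Wil} and the upper bound to OpenAI \cite{OA2,OA3}.

Above the threshold, with high probability (whp) all minimal unsatisfiable subformulae (MUFs) have linear size \cite{CS}. Scott and Sorkin \cite{SS} found the opposite behavior below the smaller pure literal threshold. The \emph{excess} of a formula $H$ with $e(H)$ clauses and $|H|$ variables is $\ex(H)=(r-1)e(H)-|H|$. Let $\ex_1<\ex_2<\cdots$ be the excesses of MUFs. Their main theorem says that if $F$ is conditioned to be unsatisfiable and to have no MUF of excess below $\ex_i$, then whp it has exactly one MUF, of excess $\ex_i$. They also expanded the probability of unsatisfiability in powers of $1/n$, and asked whether their picture persists for $\a\le(1-\e)\a_n$.

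We determine the range in which it persists. There is a constant $\sigma=\sigma(r)>0$ for which the right parametrization is
\begin{equation}\label{kappa}
\a=\a_n-\sigma\sqrt{2\kappa\log n/n}.
\end{equation}
Theorem~\ref{struct} shows that the conclusion of Scott and Sorkin holds when $\liminf\kappa>\ex_i$. When $\limsup\kappa<\ex_i$ it fails completely: under the same conditioning, whp every MUF has linear size. Theorem~\ref{expansion} gives the corresponding range for each truncation of the expansion. Both follow from Theorem~\ref{tail}, which bounds the probability of a linear-size MUF by $O(e^{-\Omega(n(\a_n-\a)^2)})$ at every density below $\a_n$, and gives the exponent asymptotically when $n^{-1/2}\ll\a_n-\a\ll1$. For fixed $\kappa$ this probability is $n^{-\kappa+o(1)}$, whereas the variance bounds of \cite{OA2,OA3} give only $O(1/\log n)$.

Several of our tools come from recent work on the threshold. Replacing a short clause by a block of $r$-clauses goes back to \cite{Fri} and was developed in \cite{Car1,Car2,OA2}; Lemma~\ref{replace} is a variant of the lifetime bound in \cite{OA2}. The independent tests in Lemma~\ref{square} are also from \cite{OA2}, and Lemma~\ref{delete} adapts the deletion argument of \cite{OA4,Pan}. We use Herbst's argument with the entropy method for Poisson processes \cite{Wu}, and the interpolation of \cite{FL,BGT}. Lemmas~\ref{lln} and~\ref{local} are in the spirit of stochastic stability \cite{AC} and disorder chaos \cite{Cha} for spin glasses. Two further things are needed here. The estimates must hold with relative, rather than additive, errors once small MUFs are excluded. Also, the mean effect of a bounded constraint on the threshold must have a limit that is unchanged when we bias the formula towards unsatisfiability.

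\section{Structural results near the threshold}

After the definitions in Section~\ref{defs}, Section~\ref{small} collects what we need about small and medium subformulae. For large subformulae we add clauses one at a time, and tilt the law of the process by $e^{-\la T}$, where $T$ is the time at which satisfiability is lost. There are then three steps.
\begin{itemize}
\item Under the tilted law, one clause changes $T$ by $O(1)$ in mean square. This gives a Gaussian upper bound (Section~\ref{upper}).
\item The mean change in $T$ caused by a fixed forest has a limit that does not depend on the tilt (Sections~\ref{costs} and~\ref{unique}).
\item These limits determine the entropy of the tilted law, and so the exponent (Section~\ref{exponent}).
\end{itemize}
The main results follow in Section~\ref{main}.

\subsection{Definitions and the clause process}\label{defs}

Throughout, $n$ is large, and $K$ denotes a positive constant that depends only on $r$ and may change from line to line. A $j$-clause is a disjunction of literals on $j$ distinct variables, a \emph{unit} is a $1$-clause, and random clauses are uniform. Formulae are multisets of clauses, possibly of different lengths. For a set $U$ of variables, $e(U)$ counts the clauses lying inside $U$. A \emph{forest} is a formula whose variable--clause incidence graph is acyclic, and a \emph{tree} is a connected forest. A forest without units is satisfiable even if one literal is prescribed.

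Let $\omega$ be a Poisson process in which random $r$-clauses arrive at rate $1$ until time $M=2^rn$. Write $\omega_t$ for its history and $F_t$ for its formula at time $t$. The distinct clauses of $F_t$ form an instance of $\FF^r_{n,p}$ with $p=1-\exp(-t/2^r\binom nr)$, so
\begin{equation}\label{scale}
d\a/dt=(1+O(1/n))\,2^{-r}r!/n .
\end{equation}
Let $m$ be the time corresponding to $\a_n$. For a Boolean constraint $B$, let $T(B)$ be the first time at which $F_t\wedge B$ is unsatisfiable, and let $T=T(\text{true})$. All such times are capped at $M$. We use the following form of the threshold theorem.

\begin{theorem}[{\cite[Theorem 1.1]{Pan}}]\label{threshold}
There is $\mu\in(0,2^r)$ such that $F_{cn}$ is whp satisfiable for fixed $c<\mu$, while for fixed $c>\mu$ whp every assignment violates $\Omega(n)$ clauses of $F_{cn}$.
\end{theorem}

The model in \cite{Pan} allows a variable to repeat within a clause, but this affects only $O(1)$ clauses in expectation. The bound $\mu<2^r$ is the first moment bound.

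We also use three standard facts. The first is Mecke's formula \cite{LP}. The second is Tarsi's lemma, that a MUF has more clauses than variables \cite{AL}. The third is the bounded differences inequality \cite{McD}: a function of $\omega$ that changes by $O(1)$ when a clause is added deviates from its mean by $\Omega(n)$ with probability $e^{-\Omega(n)}$.

A set of $u$ variables contains a Poisson number of clauses of $F_M$, with mean at most $2^ru(u/n)^2$. We can therefore fix $\e=\e(r)>0$ so that, for $1\le u\le2\e n$,
\begin{equation}\label{count}
\Pr\bigl(\exists U:\ |U|=u,\ e(U)\ge\tfrac34u\text{ in }F_M\bigr)\le(Ku/n)^{u/2}\le e^{-u}.
\end{equation}
A MUF is \emph{large} if it has more than $\e n$ variables. A formula is \emph{sparse} if $e(U)\le|U|$ whenever $|U|\le\e n$. All MUFs in a sparse formula are large, and $F_M$ is whp sparse.

\subsection{Small and medium subformulae}\label{small}

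The following facts do not need the pure literal threshold.

\begin{lemma}[Scott and Sorkin \cite{SS}]\label{ss}
Let $\a=\Theta(1)$ and $F\in\FF^r_{n,p}$.
\begin{enumerate}[(i)]
\item The set $\mathcal H_i$ of isomorphism classes of MUFs of excess $\ex_i$ is finite.
\item $F$ contains a fixed MUF $H$ with probability $(1+O(1/n))w(H)n^{-\ex(H)}$, where $w(H)=2^{|H|}\a^{e(H)}/|\operatorname{aut}H|$.
\item $F$ contains distinct copies of fixed MUFs $H,H'$ with probability $O(n^{-\max\{\ex(H),\ex(H')\}-1})$.
\item For each $s$ there is $u_0$ such that $F$ has a MUF with between $u_0$ and $\e n$ variables with probability $O(n^{-s})$.
\item There are rational polynomials $p_1,p_2,\dots$ such that, for each $s$, $F$ has a MUF that is not large with probability $\sum_{j\le s}p_j(\a)n^{-j}+O(n^{-s-1})$.
\end{enumerate}
\end{lemma}

Here isomorphisms may change signs. Parts (i)--(iii) are Lemma~1, Claim~3 and Lemma~4 of \cite{SS}, and (iv) follows from \eqref{count}. Part (v) is (iv) combined with the inclusion--exclusion over bounded MUFs in the proof of \cite[Theorem 12]{SS}.

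\subsection{Large subformulae: a Gaussian upper bound}\label{upper}

Let $n^{-2/3}\le\la\le\la_0$, where $\la_0=\la_0(r)$ is sufficiently small. Define
\[
g=e^{-\la T}\one[F_M\text{ is sparse}],\qquad Z=Z_\la=\E g,\qquad d\Q=(g/Z)\,d\Pr .
\]
Then $Z\ge\frac12e^{-\la M}$. Put $k=\lceil3\la M\rceil$; we may assume $40k\le\e n$. Let $\RR$ be the event that, in $F_M$, we have $e(U)\le\frac34|U|$ whenever $20k\le|U|\le2\e n$. By \eqref{count},
\begin{equation}\label{negl}
\Pr(\RR^c)\le2^{-k}\le n^{-10}e^{-\la M}.
\end{equation}

\begin{lemma}\label{tight}
Suppose $\RR$ holds, and $F'$ is a sparse formula made of clauses of $F_M$ and at most $k$ others. There is a set $U^*$, determined by $F'$ and with $|U^*|<20k$, such that adding a clause destroys sparsity exactly when the clause lies inside $U^*$.
\end{lemma}

\begin{proof}
Call $U$ tight if $e(U)=|U|\le\e n$. By $\RR$, tight sets have size less than $20k$. Since $e$ is supermodular and $F'$ is sparse, the union of two tight sets is tight. Take $U^*$ to be the largest tight set.
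\end{proof}

We first show that short clauses have a bounded effect. Given $a=(a_0,\dots,a_r)$ with $a_0\le n/2$, remove $a_0$ variables and the clauses of $\omega$ that meet them. For $1\le j\le r$, add at time $0$ a further $a_j$ independent random $j$-clauses on the remaining variables. Let $Z(a)$ be the mean of $g$ for this process, where the extra clauses count both for $T$ and for sparsity. Write $|a|=\sum a_j$, and let $e_0,\dots,e_r$ be the coordinate vectors.

\begin{lemma}\label{short}
If $u\in\{0,r\}$ and $a_0\ge u$, then $Z(a)\le(1+\la K^{|a|})Z(ue_0)$.
\end{lemma}

\begin{proof}
Put $Z'=Z(ue_0)\ge\frac12e^{-\la M}$, $y=4\exp(r2^r)$ and $\Phi(a)=y^{a_1}2^{|a|-a_1}$. Let
\[
W=\sup_{a_0\ge u}\,(Z(a)-Z')/\Phi(a)\in[0,1].
\]
It suffices to show that $W\le K\la Z'$. Vectors with $|a|\ge k$ contribute at most $2^{-k}\le\la Z'$. For every other $a\ne ue_0$ we find a random $a'$, with $a'_0\ge u$, such that
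\begin{equation}\label{move}
Z(a)\le(1+K\la)\E Z(a')+\la Z',\qquad\E\Phi(a')\le\tfrac34\Phi(a).
\end{equation}
This gives $W\le\frac34(1+K\la)W+(K+1)\la Z'$, as required. By \eqref{negl}, the term $\la Z'$ covers the failure of $\RR$ in each of the following cases.

\emph{Case 1: $a_r>0$.} Take $a'=a-e_r$. In the process for $a'$, the first arrival time $\tau$ is exponential with mean at most $2$. Regard the first clause as an extra clause and restart the clock. This shows that $Z(a')\ge Z(a)\,\E e^{-\la\tau}\ge Z(a)/(1+2\la)$.

\emph{Case 2: $a_0>u$.} Take $a'=a-e_0$, restoring a variable $x$. The extra clauses avoid $x$ with probability $1-O(\la)$, and then have the same law as for $a$. Restore the clauses of $\omega$ through $x$ one at a time. Their number has bounded mean, and they cannot increase $T$. By Lemma~\ref{tight}, each destroys sparsity with probability $O(\la)$.

\emph{Case 3: $a_j>0$ for some $2\le j<r$.} Put $\zeta=1/(2y)$ and $a^-=a-e_j$. Fix a sparse outcome of the process for $a^-$ that satisfies $\RR$. Adding a clause $c$ multiplies $e^{-\la T}$ by a factor $1+f(c)$, where $f(c)=\min_{\ell\in c}f(\ell)\ge0$. Let $J_i=\E[f(c);\,c\not\subset U^*]$ for a random $i$-clause $c$. We claim that
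\[
J_j\le\zeta J_1+KJ_r .
\]
For $s\ge0$, let $b$ be the proportion of literals with $f(\ell)>s$, and $b'$ the proportion that also lie outside $U^*$. If $rb\le\zeta$, a random $j$-clause has $f(c)>s$ and $c\not\subset U^*$ with probability at most $rbb'\le\zeta b'$. If $rb>\zeta$, then $b'\ge\zeta/2r$, and a random $r$-clause has these properties with probability at least $1/K$. Integrating over $s$ proves the claim.

Adding a random $i$-clause multiplies $g$, on average, by a number between $1-K\la+J_i$ and $1+J_i$. Using Case 1 for the term $J_r$, we obtain
\[
Z(a)\le(1-\zeta+K\la)Z(a^-)+\zeta Z(a^-+e_1)+\la Z'.
\]
So let $a'=a^-+e_1$ with probability $\zeta$, and $a'=a^-$ otherwise.

\emph{Case 4: $a_1>0$.} Take an extra unit, on the variable $x$. Remove $x$ and the units on it, delete its literal from every other clause, and move the shortened clauses to time $0$. Given the resulting vector $a'$, this is the process for $a'$.

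Suppose the old formula was sparse. Then it had only one unit on $x$, so solutions of the new formula extend to the old, and $T$ has not increased. Also, the new value of $e(U)$ is one less than the old value of $e(U\cup\{x\})$. Thus the new formula is sparse, where we use $\RR$ if $|U|=\lfloor\e n\rfloor$. This gives the first half of \eqref{move}. The degree of $x$ in $\omega$ is Poisson with mean at most $r2^r$, so
\[
\E\Phi(a')/\Phi(a)\le(2/y)\exp(r2^r)(1+2ry/n)^k\le3/4 .\qedhere
\]
\end{proof}

Next we deal with dense sets. For a set $V$ of variables, obtain $F_t/V$ from $F_t$ by deleting all literals on $V$ and discarding empty clauses. Let $T^V$ be the time at which the clauses avoiding $V$ become unsatisfiable. Define $\tau_V\le T^V$ in the same way, but with all shortened clauses of $F_M/V$ present from time $0$. Put $g_V=e^{-\la\tau_V}\one[F_M/V\text{ is sparse}]$. The number of clauses meeting $V$ is Poisson with mean $O(|V|)$, so Lemma~\ref{short} gives
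\begin{equation}\label{gV}
\E g_V\le(1+\la K^{|V|})Z\qquad(|V|\le n/2).
\end{equation}
A \emph{$V$-witness at time $t$} is a large MUF each of whose clauses lies inside $V$, or belongs to $F_t$, or belongs to $F_t/V$.

\begin{lemma}\label{witness}
Let $|V|=O(1)$. There is a random variable $X_V\ge0$, with $\E X_V=O(n^{-3})Z$, that has the following property. If there is a $V$-witness at time $t$, or if $t=M$, then either $F_M/V$ is sparse and $\tau_V\le t$, or $X_V\ge e^{-\la t}$.
\end{lemma}

\begin{proof}
Let $X_V=\one[\RR^c]+\sum_Wg_W\one[e(W)>|W\setminus V|]$, where the sum is over $W\supsetneq V$ with $|W|<20k$, and $e$ refers to $F_M$. As $e(W)$ is independent of $g_W$, the terms with $|W\setminus V|=u$ have total mean at most
\[
\binom nu\frac{\bigl(M((u+|V|)/n)^r\bigr)^{u+1}}{(u+1)!}\,2K^{u+|V|}Z=O\bigl((Ku/n)^{u+2}\bigr)Z .
\]
These sum to $O(n^{-3})Z$.

On $\RR$, choose $W\supseteq V$ with $|W|\le2\e n$ to maximize $e(W)-|W|$, taking $W=V$ if possible. Then $|W|<20k$, and maximality makes $F_M/W$ sparse. The clauses of the witness inside $W$ form a proper subformula, so are satisfiable. Together with a solution of $F_t/W$, a solution of these would satisfy the whole witness. Hence $\tau_W\le t$. If $W\ne V$, then $g_W$ is a term of $X_V$.
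\end{proof}

Taking $V=\emptyset$ gives
\begin{equation}\label{chernoff}
\Pr(F_t\text{ contains a large MUF})\le2e^{\la t}Z_\la .
\end{equation}
For a second consequence, insert a fixed formula $A$ on $V$ at arbitrary times, and put $\gamma=g(\omega+A)/g(\omega)$. Both $g(\omega)$ and $g(\omega+A)$ are at most $g_V+X_V$, so
\begin{equation}\label{ratio}
\EQ(\gamma-1)_+=O(\la).
\end{equation}
By symmetry and Lemma~\ref{tight}, adding a unit on every variable of $V$ preserves sparsity with $\Q$-probability $1-O(\la)$. Hence, if $A$ is a forest of $r$-clauses or a set of units on distinct variables, then $\EQ|\gamma-1|=O(\la)$.

In the next lemma we fix a set $S$ of assignments to $n'\in[n/2,n]$ variables, and an integer $j\ge0$. A formula is \emph{feasible} if some member of $S$ violates at most $j$ of its clauses. A set of clauses \emph{kills} a formula if their union is infeasible.

\begin{lemma}\label{replace}
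Suppose that $N\ge1$ random $(r-1)$-clauses kill $B$ with probability $q$. If random $r$-clauses are added to $B$ at rate at least $1/2$, then it is feasible after time $L\le M$ with probability at most $2\exp(-L(q/N)^{3/2}/K)$.
\end{lemma}

\begin{proof}
A single clause kills a feasible formula exactly when its literals all lie in a certain set of $f$ literals on distinct variables. Thus the probabilities $q_i$ that a random $i$-clause kills satisfy $q_r=q_{r-1}(f-r+1)/(2(n'-r+1))$. Let $w\le M$. If $f\le r2^{r+1}n/w$, then $q_{r-1}\le K/w^2$. Otherwise $f>2r$ and $wq_r/2\ge2q_{r-1}$, so the clauses arriving in time $w$ kill with probability at least $1-e^{-2q_{r-1}}\ge q_{r-1}$.

Replace the $N$ short clauses, one at a time, by such blocks. We find that the clauses arriving in time $Nw$ kill $B$ with probability at least $q-KN/w^2$. Take $w=(2KN/q)^{1/2}$. The survival probability is then at most $(1-q/2)^{\lfloor L/Nw\rfloor}$, which is trivially true also if $w>M$.
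\end{proof}

Let $C$ be an independent random $r$-clause. Put $D=T-T(C)$ if $F_M+C$ is sparse, and $D=0$ otherwise. Write $\varphi(y)=y\log y-y+1$ and $\psi(y)=\varphi(e^y)=\int_0^yue^u\,du$.

\begin{lemma}\label{square}
For $L\ge0$ we have $\EQ[\psi(\la D);\,D\ge2L]\le K\la^2(1+L)^{-1/3}$. In particular, $D^2$ is uniformly integrable under $\Q$.
\end{lemma}

\begin{proof}
For $s+u<M$, let $\mathcal A_{s,u}$ be the event that $F_s+C$ is unsatisfiable, $F_{s+u}$ is satisfiable and $F_M+C$ is sparse. If $D\ge2L$, then $\psi(\la D)\le4\la^2\int_L^D(y-L)e^{\la y}dy$. So the required expectation is at most $4\la^2Z^{-1}\int_L^M\!\int e^{-\la s}\Pr(\mathcal A_{s,u})\,ds\,du$, and it suffices to prove that
\begin{equation}\label{twotime}
\int_0^{M-u}e^{-\la s}\Pr(\mathcal A_{s,u})\,ds\le K(1+u)^{-4/3}Z .
\end{equation}

Fix $C=\ell_1\vee\dots\vee\ell_r$, with variable set $V$. The \emph{pattern} records, for each clause of $\omega$ meeting $V$, its arrival time and its literals on $V$. Let $N-1$ be the number of these clauses. Given the pattern, their remaining parts are independent random clauses. Call the pattern \emph{bad} if a clause lies inside $V$, or if two clauses each meet $V$ twice. Then $\E[K^N;\text{bad}]=O(n^{-2})$.

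Let $\mathcal E_s$ be the event that $s<T^V$ and there is a $V$-witness at time $s$. It contains $\mathcal A_{s,u}$. Given the pattern, Lemma~\ref{short} bounds the mean of $g_V$ above by $(1+\la K^N)Z(re_0)$. Lemma~\ref{tight} bounds the mean of $e^{-\la T^V}\one[F_M/V\text{ is sparse}]$ below by $(1-\la K^N)Z(re_0)$. Also $Z(re_0)\le2Z$. Subtracting and using Lemma~\ref{witness}, we get, for any function $w\in[0,1]$ of the pattern,
\begin{equation}\label{onetime}
\int_0^Me^{-\la s}\,\E[w;\mathcal E_s]\,ds\le\E[wK^N]Z+\la^{-1}\E X_V\le\bigl(\E[wK^N]+O(n^{-2})\bigr)Z .
\end{equation}
Hence bad patterns contribute $O(n^{-2})Z$ to \eqref{twotime}. By Lemma~\ref{witness}, so do the outcomes in which $F_M/V$ is not sparse.

Fix a pattern that is not bad. Let the \emph{base} $B_s$ consist of the clauses of $F_s$ containing no $\bar\ell_i$. Let the $i$th \emph{test} consist of those containing $\bar\ell_i$ and no other $\bar\ell_j$. In both, delete the literals on $V$. On $\mathcal A_{s,u}$, every solution of $F_s$ makes all the $\ell_i$ false. So $B_{s+u}$ is satisfiable, and each test kills $B_s$ (for ordinary satisfiability), since otherwise we could make that $\ell_i$ alone true.

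At least two tests, say the second and third, consist of random $(r-1)$-clauses. Condition on $B_s$ and the first test. By Lemma~\ref{replace}, the probability that these two tests kill $B_s$ while $B_{s+u}$ is satisfiable is at most
\[
w=\min\Bigl\{1,\ \sup_q2q^2e^{-u(q/N)^{3/2}/K}\Bigr\}\le KN^2(1+u)^{-4/3}.
\]
If $\mathcal A_{s,u}$ holds and $F_M/V$ is sparse, then $B_s$ is satisfiable, and its union with the first test is sparse and unsatisfiable. This last event is determined by the conditioning and implies $\mathcal E_s$. So \eqref{onetime} gives \eqref{twotime}.
\end{proof}

Let $\gamma_t$ be the ratio $\gamma$ for inserting $C$ at time $t$. It is $\exp(\la\min\{D,(T-t)_+\})$ if $F_M+C$ is sparse, and $0$ otherwise. When $C$ arrives at time $t$, the martingale $\E[g\mid\omega_t]/Z$ is multiplied by $\rho_t=\EQ[\gamma_t\mid\omega_t,C]$. Applying the function $y\log y$ to this martingale gives the usual formula for relative entropy (compare \cite{Wu}):
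\begin{equation}\label{entropy}
\Ent(\la):=\EQ\log\frac gZ=\int_0^M\EQ\,\varphi(\rho_t)\,dt .
\end{equation}

\begin{proposition}\label{gauss}
There is $\la_1=\Theta(n^{-1/2})$ such that, for $\la_1\le\la\le\la_0$,
\begin{equation}\label{herbst}
\log Z_\la=-\la m+O(\la\sqrt n)+\la\int_{\la_1}^\la\frac{\Ent(s)}{s^2}\,ds .
\end{equation}
For $0\le u\le m$, the formula $F_{m-u}$ contains a large MUF with probability at most $Ke^{-u^2/Kn}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{tight}, $F_M+C$ fails to be sparse with $\Q$-probability $O(\la^3)$. Jensen's inequality and Lemma~\ref{square} now give $\EQ\varphi(\rho_t)\le K\la^2$, so $\Ent(\la)\le K\la^2n$. Choose $\la_1$ to make this bound $1/8$. At $\la=\la_1$, Pinsker's inequality gives $\Q(T\ge m)\ge1/4$, so $Z\le4e^{-\la m}$. Also $Z\ge e^{-\la m}/3$, as $F_M$ is whp sparse. Since $(\la^{-1}\log Z_\la)'=\la^{-2}\Ent(\la)$, we obtain \eqref{herbst}.

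For the last assertion, use \eqref{chernoff} with $\la$ a small constant multiple of $u/n$. If this is less than $\la_1$, the assertion is trivial.
\end{proof}

\subsection{Large subformulae: the cost of a constraint}\label{costs}

From now on $\la=\la(n)\to0$, with $\la\ge n^{-2/3}$. Since $d\Q/d\Pr\le e^{o(n)}$, events of exponentially small probability under $\Pr$ are negligible under $\Q$. Thus whp under $\Q$ the proportion of isolated variables in $F_M$ is $\iota+o(1)$, where $\iota=\exp(-r2^r)$. Also $T=\mu n+o(n)$ whp, by Proposition~\ref{gauss}, Theorem~\ref{threshold} and bounded differences.

A \emph{gadget} is a fixed forest $A$ of $r$-clauses with a set $I$ of \emph{hidden} variables, possibly empty. As a constraint it means $\exists I\,A$. To \emph{plant} it in $\omega$, send the hidden variables to random isolated variables of $F_M$ and the others to random variables, injectively and with random signs. Give each clause a uniform arrival time in a prescribed interval of length $\Theta(n)$. An \emph{embedding} of the gadget is a labeled copy in $\omega$, with times in those intervals, whose hidden variables lie in no other clause.

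Let $\Gamma$ be the Galton--Watson forest of depth $R$, grown from a fixed number of roots, in which each variable at depth less than $R$ is hidden and lies in $\operatorname{Po}(r2^r)$ new clauses. These have random signs and uniform times in $[0,M]$.

\begin{lemma}\label{plant}
Let $\omega$ and $\omega'$ have law $\Q$. In each case below, the two laws are at total variation distance $o(1)$:
\begin{enumerate}[(i)]
\item $\omega$ with a random embedding of a gadget $A$, and $\omega'+A$ with its planted copy;
\item $\omega$ with randomly chosen roots, and $\omega'+\Gamma$ with the roots of the planted $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu$ be the number of embeddings divided by its mean under $\Pr$. Let $f$ be a bounded function of $\omega$ and an embedding, and $\bar f$ its average over embeddings. Mecke's formula gives
\[
\EQ[\nu\bar f]=(1+o(1))\,\iota^{-|I|}\,\EQ[\gamma f(\omega+A,A);\ I\text{ is isolated in }\omega],
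\]
where on the right all variables are placed uniformly. Since $\gamma\to1$ in $L^1$, this is the planted mean of $f$, up to $o(\|f\|_\infty)$. In particular $\EQ\nu\to1$. The same argument applies to two disjoint copies of $A$. Two overlapping copies have a union with fewer components, so by \eqref{ratio} they contribute $O(1/n)$ to $\EQ\nu^2$. Hence $\nu\to1$ in $L^2$, proving (i).

For (ii), apply this to each possible shape of $\Gamma$. The normalizing means are those under $\Pr$, where $\Gamma$ is the limit of the depth-$R$ neighborhood of the roots.
\end{proof}

For a satisfiable constraint $B$ on finitely many of the symbols $x_1,x_2,\dots$, put $\Theta_n(B)=T-T(B)$, the symbols being placed on distinct random literals. Any such $B$ is implied by a set of units, for which $\la\Theta_n\le\gamma-1$ when sparsity is preserved. By \eqref{ratio}, the $\Theta_n(B)$ are tight under $\Q$ and their limits have finite means.

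A \emph{cost function} is a joint limit in law $\Theta$ of these variables, along any subsequence and for any sequence $\la(n)$ as above. Its law is invariant under permuting and negating the symbols. Stronger constraints cost at least as much, and $\Theta(B\vee B')=\min\{\Theta(B),\Theta(B')\}$.

Call $B$ \emph{stable} if $\Theta^B=\Theta(B\wedge\cdot)-\Theta(B)$ has the same law as $\Theta$ on constraints disjoint from $B$. Disjoint conjunctions of stable constraints are stable. Gadgets are stable, by Lemma~\ref{plant}(i) with times in $[0,\mu n/2]$. Write $B^d$ for a conjunction of $d$ disjoint copies of $B$.

\begin{lemma}\label{lln}
Let $\Theta$ be a cost function.
\begin{enumerate}[(i)]
\item For stable $B$, $\Theta(B^d)/d$ converges in $L^1$ to a random variable $\bT(B)$, uniformly in the choice of copies. The limit is almost surely unchanged if $\Theta$ is replaced by $\Theta^{B'}$ with $B'$ stable.
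\item If $\mathcal I$ is the $\sigma$-field generated by $\bT$, then $\bT(B)=\E[\Theta(B)\mid\mathcal I]$. Moreover, $\bT$ is additive over disjoint conjunctions. For fixed stable $B_1,\dots,B_s$, a disjoint conjunction $\bigwedge B_i^{d_i}$ has cost $\sum d_i\bT(B_i)+o(\sum d_i)$ in $L^1$.
\item $\bT(C)=1$ almost surely for an $r$-clause $C$.
\item Every satisfiable forest with clauses of length at most $r$ is stable.
\end{enumerate}
\end{lemma}

\begin{proof}
Along a fixed sequence of copies, the increments of $\Theta(B^d)$ are stationary and integrable, so the ergodic theorem gives a limit. If $B'$ is stable and disjoint from the sequence, the limit for $\Theta^{B'}$ is at least the limit for $\Theta$ and has the same law. The two are therefore equal. In particular, omitting initial copies does not change the limit. By symmetry, every block of $d$ consecutive copies then approximates it equally well. By symmetry again, any two disjoint families of $d$ copies have costs within $o(d)$ in $L^1$. This proves (i).

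By (i), all the increments have the same conditional mean given $\mathcal I$, which must be $\bT(B)$. The rest of (ii) follows by imposing the constraints $B_i^{d_i}$ in turn.

For (iii), apply Mecke's formula to the clause arriving at time $T$. For a bounded continuous function $f$ of finitely many costs, this gives
\[
\EQ[f(\Theta_n);\,T<M]=\EQ\int_0^De^{\la u}f((\Theta_n-u)_+)\,du .
\]
Lemma~\ref{square} lets us pass to the limit: $\E f(\Theta)=\E\int_0^{\Theta(C)}f((\Theta-u)_+)\,du$, where $f$ involves only constraints disjoint from $C$. This identity of measures extends to bounded measurable $f$. Replacing $\Theta$ by $(\Theta-u)_+$ does not change $\bT$, so $\E[\Theta(C)\mid\mathcal I]=1$.

For (iv), let $P_N(\ell)=\bigwedge_{i\le N}(\ell\vee c_i)$, where the $c_i$ are $(r-1)$-clauses on new variables. This is $\ell\vee\bigwedge c_i$, and $\Theta(\bigwedge c_i)\to\infty$ by (iii). So if units $\ell$ in a satisfiable conjunction are replaced by $P_N(\ell)$, its cost increases to the original cost as $N\to\infty$. It follows that a satisfiable conjunction of units with a forest of $r$-clauses is stable. For a general forest $A$, pad the short clauses with literals on new variables, and let $U$ be the units making those literals false. Then $U$ and $A\wedge U$ are stable, and $(\Theta^U)^A=\Theta^{A\wedge U}$ shows that $A$ is stable.
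\end{proof}

\subsection{Large subformulae: uniqueness of the mean cost}\label{unique}

We next show that $\bT$ is deterministic, and is the same for all cost functions. Otherwise, two kinds of formula at the threshold would prefer opposite values for the root of a suitable tree. We will combine them into a formula that has room for $\Omega(n)$ more clauses. A few roots will have the wrong value, and the first lemma deals with these.

Let $E$ be a forest of $r$-clauses on the $n$ variables, with $J$ of its clauses marked. For each marked clause $C$ choose two of its variables, let $V_1,V_2$ be their components in $E-C$, and put $s(C)=|V_1|+|V_2|$. Fix $j\ge0$ and $\beta>0$. For a set $\mathcal M$ of marked clauses, allow those assignments that violate no clause of $E$ outside $\mathcal M$, and at most $\beta J$ inside it. Let $T_{\mathcal M}$ be the first time at which every allowed assignment violates more than $j$ clauses of $F_t$.

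\begin{lemma}\label{delete}
Under $\Pr$, for $1\le L\le M$,
\[
\E(T_{\rm all}-T_\emptyset)\le2LJ\sqrt\beta+L^{-1/3}\sum_{C\text{ marked}}K^{s(C)} .
\]
\end{lemma}

\begin{proof}
Add the marked clauses to $\mathcal M$ in random order, and let $\Delta_i$ be the $i$th increment of $T_{\mathcal M}$. Given $\omega$ and the set of the first $i$ clauses, fix an allowed assignment that lasts longest. If $\Delta_i>0$, it violates the $i$th clause. So $\sum_i\Pr(\Delta_i>0)\le\sum_i\min\{1,\beta J/i\}\le2J\sqrt\beta$. It remains to show that $\E(\Delta_i-L)_+\le K^sL^{-1/3}$ for a fixed order, where $C$ is the $i$th clause and $s=s(C)$. As $\Delta_i\le M$, we may assume $s\le\log n$.

Put $V=V_1\cup V_2$. Now $(\Delta_i-L)_+$ is the measure of the times $t$ at which the old problem is infeasible, although the new one is feasible at $t+L<M$. We sum over the $2^s$ restrictions $\xi$ to $V$ of an assignment showing the latter. Let $S$ be the set of assignments outside $V$ that, together with $\xi$, are allowed in the new problem.

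Condition on the pattern at $V$, with $N$ as in Lemma~\ref{square}. The base $B_t$ consists of the clauses of $F_t$ not satisfied by $\xi$. For $h=1,2$, test $h$ consists of those satisfied by $\xi$ through $V_h$ only. Delete the literals on $V$, counting empty clauses as violated. At a time $t$ as above, $B_{t+L}$ is feasible and both tests kill $B_t$. For if test $h$ did not, we could reassign $V_h$ to satisfy both its tree and $C$, and so solve the old problem.

Let $q_t$ be the probability that $N$ random $(r-1)$-clauses kill $B_t$. Applying Lemma~\ref{replace} at the first time when $q_t\ge y$ gives
\[
\int_0^{M-L}\E[q_t^2;B_{t+L}\text{ feasible}]\,dt\le\int_0^1\!\!\int_L^\infty4ye^{-u(y/N)^{3/2}/K}du\,dy\le KN^2L^{-1/3}.
\]
If no clause meets $V$ twice, the tests are independent sets of random $(r-1)$-clauses, and this is the bound we need. If just one clause does, one test is still of this kind, and Cauchy--Schwarz gives the bound $KN\sqrt M$. Otherwise we use the bound $M$. The last two cases have probabilities $O(s^2/n)$ and $O(s^4/n^2)$. Averaging gives $K2^ss^4(L^{-1/3}+n^{-1/2})$, which suffices.
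\end{proof}

For small fixed $\delta>0$, the formula $F_{\delta n}$ is subcritical. Whp it has $(\delta+o(1))n$ clauses and, for each tree $G$ of $r$-clauses, $(c_G+o(1))n$ components isomorphic to $G$. Here $c_G>0$, $\sum c_G|G|=1$ and $\sum c_Ge(G)=\delta$. By bounded differences the same holds under $\Q$. Call a sequence of formulae with these counts \emph{typical}. Two typical formulae of the same order agree, after relabeling, apart from $o(n)$ clauses.

Let $\ell$ be a literal on a tree $G$, and let $\eta>0$. Given a formula $E$, identify each component isomorphic to $G$ with $G$. Let $S$ be the set of solutions of $E$ that make $\ell$ false in at most a proportion $\eta$ of these components. Call $(G,\ell)$ \emph{attainable} if, for some typical sequence $E$ with $n\to\infty$ and some identifications,
\[
\E\min_{\xi\in S}\#\{\text{clauses of }F_{(\mu-\delta)n}\text{ violated by }\xi\}=o(n).
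\]
For a tree $G$ with a root variable $x$, let $G^+$ be $G$ with a clause $\bar x\vee c$ attached, where $c$ is an $(r-1)$-clause on new variables.

\begin{lemma}\label{exchange}
There are $\eta,\delta_0>0$, depending only on $r$, such that for $\delta\le\delta_0$ and any rooted tree $G$, the pairs $(G^+,x)$ and $(G,\bar x)$ are not both attainable.
\end{lemma}

\begin{proof}
Suppose they are. Take formulae from the two sequences, with $J_1$ components $G^+$ and $J_2$ components $G$ respectively, and let both orders tend to infinity. Let $E$ be the disjoint union of $J_2$ copies of the first and $J_1$ copies of the second, and let $n$ now be its order. Then $E$ is typical. It has $J=J_1J_2$ designated components of each kind, where $\Omega(n)\le J\le2\delta n$. Let $S$ be the product of the sets of assignments for the parts.

We interpolate as in \cite{FL,BGT}. For $0\le u\le1$, take $\operatorname{Po}(u(\mu-\delta)n)$ random clauses on all the variables, and $\operatorname{Po}((1-u)(\mu-\delta)n_i)$ in the $i$th part, of order $n_i$. Consider the least number violated by a member of $S$. A new clause raises it by one exactly when each of its literals is false in all minimizers. Let $b_i$ be the proportion of such literals in part $i$. By convexity, the derivative of the mean is at most
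\[
(\mu-\delta)n\,\E\Bigl[\Bigl(\sum_i\frac{n_i}nb_i\Bigr)^r-\sum_i\frac{n_i}n\bigl(b_i^r-O(1/n_i)\bigr)\Bigr]\le o(n).
\]
So for some $j=o(n)$, whp some $\xi\in S$ violates at most $j$ clauses of $F_{(\mu-\delta)n}$.

Remove the clause $\bar x_i\vee c_i$ from each designated $G^+$. Attach a clause $\bar x_i'\vee c_i'$ to each designated $G$, using isolated variables of $E$ for the $c_i'$. The resulting formula $E'$ is isomorphic to $E$, and the variables of the $c_i$ are isolated in it. A member of $S$ satisfies all of $E'$ except at most $\eta J$ of the attached clauses. It also satisfies all but at most $\eta J$ of the $c_i$.

Add $J$ independent random $r$-clauses to $E'$. Whp all but $K\delta J$ of them use only isolated variables of $E'$ and meet no other added clause. Permuting and negating isolated variables does not change the law of $F_t$, so we may suppose that each of these clauses contains its own $c_i$. Mark the $J$ attached clauses and the $J$ random ones. Whp some assignment violates no unmarked clause, at most $(2\eta+K\delta)J$ marked clauses, and at most $j$ clauses of $F_{(\mu-\delta)n}$.

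We now apply Lemma~\ref{delete}, whose constant we call $K_0$. If $\delta_0$ is small, we can delete $o(n)$ clauses of $E'$ to leave a forest in which the average over variables of $(2K_0)^{\text{component order}}$ is at most $4K_0$. Each variable lies in at most $2r\delta$ of the random clauses on average. Exploring from an isolated variable is therefore dominated by a subcritical branching process. The generating function of its total size, at $K_0$, is at most $2K_0$, because $K_0\exp(2r\delta(4K_0)^{r-1})\le2K_0$.

Define $s(C)$ for an attached clause using two variables of $c_i'$. The preceding bounds give $\E K_0^{s(C)}\le K$ for every marked clause, independently of $G$ and $\delta$. Deleting the cyclic components removes $o(n)$ more clauses whp and leaves a forest $E^*$. Choose $L$ large, and then $\eta$ and $\delta_0$ small. Lemma~\ref{delete} for $E^*$, with $\beta=2\eta+K\delta$, gives
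\[
\E T_\emptyset\ge(\mu-\delta)n-J/2-o(n).
\]
However, $E^*+F_t$ differs in $o(n)$ clauses from a copy of $F_{\delta n+J+t}$. Theorem~\ref{threshold} gives $\E T_\emptyset\le(\mu-\delta)n-J+o(n)$, a contradiction.
\end{proof}

Call a quantity \emph{universal} if it is almost surely equal to a constant that is the same for every cost function.

\begin{proposition}\label{universal}
For every gadget $B$, the variable $\bT(B)$ has a universal value $h(B)$.
\end{proposition}

\begin{proof}
\emph{Step 1: ratios.} Let $A$ be a forest of $r$-clauses and $c$ an $(r-1)$-clause such that $A\wedge c$ is a tree. Note that $\bT(c)\ge1$, by Lemma~\ref{lln}(iii). We claim that
\[
\chi=\bigl(\bT(A\wedge c)-\bT(A)\bigr)/\bT(c)
\]
is universal. If not, there are $a>0$ and two cost functions, possibly equal, such that $\chi>a$ has positive probability for the first, $\chi<a$ has positive probability for the second, and $\chi=a$ is null for both.

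Let $G$ consist of a root $x$, with $d$ copies of $A\wedge(x\vee c)$ and $\lfloor ad\rfloor$ copies of $\bar x\vee c$, disjoint apart from $x$. By Lemma~\ref{lln}, as $d\to\infty$,
\[
\Theta(G\wedge x)/d\to\bT(A)+a\bT(c),\qquad\Theta(G\wedge\bar x)/d\to\bT(A\wedge c),
\]
and likewise for $G^+$. So, with probability tending to $1$, the strictly cheaper value of $x$ is true if $\chi>a$ and false if $\chi<a$. For two disjoint copies of the tree, the cheapest choice gives this same value to both roots.

Work along the sequence defining the first cost function. Choose a solution $\xi$ of the formula just before time $T$. Let $\pi$ be the proportion of embeddings of $G^+$ in $F_{\delta n}$ whose root is true under $\xi$. Apply Lemma~\ref{plant}(i) to one copy and to two copies. Letting $n\to\infty$ and then $d\to\infty$, we get
\[
\EQ\pi\to\Pr(\chi>a),\qquad\EQ\pi(1-\pi)\to0,
\]
with error bounds in $d$ that do not depend on $\delta$. Fix $d$ so large that $\pi\ge1-\eta/4$ with probability bounded away from $0$. Then fix $\delta\le\delta_0$ so small that whp at least half the embeddings are components of $F_{\delta n}$; their limiting proportion is $\exp(-r\delta|G^+|)$.

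Identify these components with $G^+$ at random. By Markov's inequality, with $\Q$-probability bounded away from $0$, the root is false in at most a proportion $\eta$ of them. We may also require that $F_{\delta n}$ is typical and is satisfied by $\xi$, and that $\xi$ violates $o(n)$ clauses of $F_{\mu n}$. This event has $\Pr$-probability $e^{-o(n)}$. By averaging, we can fix $F_{\delta n}$ and the identifications so that its conditional probability is still $e^{-o(n)}$. Bounded differences, applied to the clauses arriving in $(\delta n,\mu n]$, shows that $(G^+,x)$ is attainable.

In the same way, with a common choice of $d$ and $\delta$, the second cost function makes $(G,\bar x)$ attainable. This contradicts Lemma~\ref{exchange}.

\emph{Step 2: no hidden variables.} Write $B\equiv B'$ if $(\bT(B)-\bT(B'))/\bT(c)$ is universal. Let $A$ be a tree of $r$-clauses, or a single variable, and let $\ell$ be a literal on it. Apply Step 1 to the forest $A\wedge\bigwedge_iP_N(\bar z_i)$ and the clause $\ell\vee z_1\vee\dots\vee z_{r-2}$, where the $z_i$ are new variables. Let $N\to\infty$. By monotone convergence and Lemma~\ref{lln}(ii), we get $A\wedge\ell\equiv A$. In particular $\ell\equiv\text{true}$.

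Now let $C$ be a leaf clause of $A$, and $\ell\in C$ a literal on a variable of degree one. Then
\[
A\equiv A\wedge\ell=(A-C)\wedge\ell\equiv A-C.
\]
By induction, $\bT(A)/\bT(c)$ is universal. Taking $A$ to be one clause shows that $\bT(c)$ is universal. So $\bT(A)$ is universal for trees and, by additivity, for forests.

\emph{Step 3: hiding a variable.} We use induction on the number of hidden variables. Let $z$ be a variable of $B$ that is not hidden. Let $S_{ij}$ consist of $i$ clauses containing $z$ and $j$ containing $\bar z$, otherwise on new variables. Let $P,P'$ be independent $\operatorname{Po}(r\mu/2)$ variables, and write $\E'$ for the mean over them.

Apply Lemma~\ref{plant}(ii) with the single root $z$ and $R=1$. Whp only the planted clauses arriving before $\mu n$ affect the costs, and their times are otherwise irrelevant. Hence $\Theta$ has the same law as
\[
B'\mapsto\Theta\bigl(\exists z\,(B'\wedge S_{PP'})\bigr)-\Theta(\exists z\,S_{PP'}).
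\]
By Lemma~\ref{lln}(i), this operation preserves $\bT$. Taking conditional means gives $\bT(B\wedge S_{ij})=\E'f_B(i+P,j+P')$, where
\[
f_B(i,j)=\bT\bigl(\exists z\,(B\wedge S_{ij})\bigr)-\E'\bT(\exists z\,S_{PP'}).
\]
Comparison with units shows that $f_B(i,j)=O(1+i+j)$ almost surely. On the Banach space of such functions the forward differences $\nabla_1,\nabla_2$ are bounded operators. The Poisson average is $\exp(\frac{r\mu}2(\nabla_1+\nabla_2))$, and so is invertible. Since $\bT(B\wedge S_{ij})$ is universal by induction, so is $f_B$. Therefore $\bT(\exists z\,B)=f_B(0,0)-f_{\rm true}(0,0)$ is universal.
\end{proof}

\subsection{Large subformulae: the exponent}\label{exponent}

To evaluate \eqref{entropy}, we show that the predicted effect of a clause depends essentially only on its neighborhood. Norms below are $L^2$ norms.

\begin{lemma}\label{local}
Fix $0<\theta<1$. Let $t=\theta\mu n$ and $Y=\EQ[D\mid\omega_t,C]$. Then $\EQ Y^2$ tends to a limit $v(\theta)\in[1,K]$ that does not depend on the sequence $\la(n)$.
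\end{lemma}

\begin{proof}
Put $D_L=\min\{D,L\}$ and $Y_L=\EQ[D_L\mid\omega_t,C]$. By Lemma~\ref{square}, $\|Y-Y_L\|\le KL^{-1/6}$. We start with two observations.

First, let $X_n$ be a uniformly bounded function of $\omega_t$, and $(X,\Theta)$ a joint limit. Then, for every gadget $B$,
\begin{equation}\label{decouple}
\E[X\Theta(B)]=h(B)\,\E X .
\end{equation}
Indeed, planting in the interval $(t,(t+\mu n)/2)$ leaves $X_n$ unchanged. So Lemma~\ref{plant}(i) gives $\E[X\Theta(B^d)]=d\,\E[X\Theta(B)]$. Let $d\to\infty$ and use Proposition~\ref{universal}.

Second, if a gadget $A$ is planted in $[0,t]$, then
\begin{equation}\label{insens}
Y_L(\omega_t+A,C)-Y_L(\omega_t,C)\to0\quad\text{in probability}.
\end{equation}
We may assume that $A$ has no hidden variables, since placement on isolated variables whp has bounded density with respect to uniform placement. Call the first term $Y_L^A$. By Lemma~\ref{plant}(i), $\|Y_L^A\|=\|Y_L\|+o(1)$. Since $\gamma\to1$ in $L^1$, Bayes' formula gives $Y_L^A=\EQ[D_L(\omega+A)\mid\omega_t,A,C]+o(1)$ in probability. Thus $\EQ[Y_L^AY_L]=\EQ[D_L(\omega+A)Y_L]+o(1)$. Moving the times of $A$ into $(t,(t+\mu n)/2)$ whp does not change $D_L(\omega+A)$. After this move, Lemma~\ref{plant}(i) shows that the last mean is $\EQ[D_LY_L]+o(1)=\|Y_L\|^2+o(1)$. This proves \eqref{insens}.

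Now use Lemma~\ref{plant}(ii) to write $\omega=\omega'+\Gamma$, where the roots are the variables of $C$. Let $\Gamma_*$ be the part of $\Gamma$ arriving before $\mu n$. Let $\Gamma_0$ be the part that arrives before $t$ and is joined to the roots by such clauses. Whp $\Gamma_0$ is the depth-$R$ neighborhood of $C$ in $F_t$. Define
\[
y_R=\E[h(\Gamma_*\wedge C)-h(\Gamma_*)\mid\text{shape of }\Gamma_0],
\]
with the variables at depth less than $R$ hidden in both gadgets. This function is nonnegative and integrable, and does not depend on $n$ or $\la$.

Let $X$ be either $Y_L$ or $\min\{y_R,L\}$, regarded as a function of $(\omega_t,C)$. Put $X'=X(\omega'_t+\Gamma_0,C)$. We claim that $X-X'\to0$ in probability. For the second choice this is clear. For the first, fix the shape of $\Gamma$ and which clauses arrive before $t$. Up to $o(1)$, the pair $(\omega'+\Gamma_0,C)$ has the law of $(\omega,C)$ conditioned on an event of probability bounded away from $0$, namely that its whole neighborhood is $\Gamma_0$. The other clauses of $\Gamma$ before time $t$ form a planted gadget, so \eqref{insens} applies.

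Condition on $\omega'$, the shapes of $\Gamma$ and $\Gamma_*$, and the positions of the hidden variables. Call the variables at depth $R$ \emph{leaves}. Up to an error $o(1)$, their signed positions are independent and uniform. For fixed $L'$, whp $D_{L'}$ equals
\[
D^*=\min\{L',\ T'(\Gamma_*)-T'(\Gamma_*\wedge C)\},
\]
where $T'$ refers to $\omega'$. This depends on the positions of the leaves but not on the times in $\Gamma_*$. Write its orthogonal (Hoeffding) decomposition as $\bar D+\sum_{U\ne\emptyset}D_U$, over sets $U$ of leaves.

Given the times, $X'$ depends only on the leaves in $\Gamma_0$, so it is orthogonal to $D_U$ unless $U\subseteq\Gamma_0$. A given leaf lies in $\Gamma_0$ with probability at most $\theta^R$. By Cauchy--Schwarz and Lemma~\ref{square},
\[
|\E[X'(D^*-\bar D)]|\le\theta^{R/2}\|X'\|\,\|D^*\|\le K\theta^{R/2}\|X\|+o(1).
\]
For fixed shapes of $\Gamma,\Gamma_*,\Gamma_0$, the mean of $X'$ over positions and times is a function of $\omega'_t$, since $X$ is invariant under relabeling. So \eqref{decouple} applies to it. Pass to a subsequence along which these means converge jointly with the costs, and then let $L'\to\infty$. Uniform integrability of $D$ and monotone convergence give
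\[
\bigl|\EQ[XY]-\E[X'y_R]\bigr|\le K\theta^{R/2}\|X\|+o(1).
\]

Taking $X=Y_L$ gives $\|Y_L\|\le\|y_R\|+K\theta^{R/2}+o(1)$. Taking $X=\min\{y_R,L\}$ gives $\|Y\|\ge\|X\|-K\theta^{R/2}-o(1)$. Letting $L\to\infty$, we see that every limit point of $\|Y\|$, for every sequence $\la(n)$, is within $K\theta^{R/2}$ of $\|y_R\|$. As $R$ is arbitrary, there is only one limit point. It is at least $1$, because $\EQ D\to1$ by Lemma~\ref{lln}.
\end{proof}

Define
\[
v=\mu\int_0^1v(\theta)\,d\theta\in[\mu,\infty),\qquad\sigma=2^{-r}r!\,\sqrt v .
\]

\begin{proposition}\label{mgf}
If $n^{-1/2}\ll\la\ll1$, then $\log Z_\la=-\la m+(v/2+o(1))\la^2n$.
\end{proposition}

\begin{proof}
By \eqref{herbst}, it suffices to show that $\Ent(\la)\sim v\la^2n/2$ for every sequence $\la\to0$ with $\la\ge n^{-2/3}$. Let $t=\theta\mu n$, and let $\mathcal G$ be the event that $F_M+C$ is sparse and $D\le L$. Write $\rho_t=1+a+b$, where $a$ and $b$ are the conditional means of $(\gamma_t-1)\one_{\mathcal G}$ and $(\gamma_t-1)\one_{\mathcal G^c}$.

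We have $0\le a\le e^{\la L}-1$. Also, $a/\la$ is within $KL^{-1/6}+o(1)$ in norm of $Y$ if $\theta<1$, and of $0$ if $\theta>1$. Jensen's inequality and Lemmas~\ref{tight} and~\ref{square} give $\EQ\varphi(1+b)\le K\la^2(L^{-1/3}+\la)$. For $0\le a\le1$ and $b\ge-1$,
\[
|\varphi(1+a+b)-\varphi(1+a)|\le K\varphi(1+b)+Ka\sqrt{\varphi(1+b)} .
\]
This follows from Taylor's theorem if $|b|\le1/2$, and otherwise the first term on the right suffices.

Since $\varphi(1+a)\sim a^2/2$, letting $n\to\infty$ and then $L\to\infty$ shows that $\la^{-2}\EQ\varphi(\rho_t)$ tends to $v(\theta)/2$ if $\theta<1$, and to $0$ if $\theta>1$. It is bounded by $K$, so dominated convergence in \eqref{entropy} completes the proof.
\end{proof}

\subsection{Main results}\label{main}

\begin{theorem}\label{tail}
Let $r\ge3$ and $F\in\FF^r_{n,p}$, with $\a=\a_n-\Delta$ and $\Delta\ge0$.
\begin{enumerate}[(i)]
\item $F$ contains a large MUF with probability at most $K\exp(-n\Delta^2/K)$.
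\item If $n^{-1/2}\ll\Delta\ll1$, this probability is
\[
\exp\Bigl(-(1+o(1))\frac{n\Delta^2}{2\sigma^2}\Bigr).
\]
The same estimate holds for the probability that $F$ is unsatisfiable and all its MUFs are large.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\a$ correspond to time $m-u$. Part (i) is Proposition~\ref{gauss} with \eqref{scale}. In (ii) we have $n\Delta^2/\sigma^2\sim u^2/vn$. The upper bound follows from \eqref{chernoff} and Proposition~\ref{mgf}, with $\la=u/vn$.

For the lower bound, fix $\zeta>0$ and take $\la=(1+\zeta)u/vn$. Proposition~\ref{mgf} gives
\[
\log\EQ e^{s\la(m-T)}=(s+s^2/2+o(1))\,v\la^2n
\]
for each fixed $|s|<1$. By Markov's inequality with small $s$ of either sign, $u\le m-T\le(1+2\zeta)u$ whp under $\Q$. Hence
\begin{equation}\label{lower}
\Pr(T\le m-u,\ F_M\text{ sparse})\ge\tfrac12Z_\la e^{\la(m-(1+2\zeta)u)}=e^{-(1+O(\zeta)+o(1))u^2/2vn}.
\end{equation}
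On this event $F_{m-u}$ is unsatisfiable and has only large MUFs. Let $\zeta\to0$.
\end{proof}

For the last two theorems, let $r\ge3$ and $F\in\FF^r_{n,p}$, where $\a=\a(n)\le\a_n$ is bounded away from $0$. Define $\kappa=\kappa(n)\ge0$ by \eqref{kappa}. Both the event in \eqref{lower} and the presence of a large MUF are monotone in the density. So, for fixed $s>0$,
\begin{align}
\liminf\kappa>s&\ \Longrightarrow\ \Pr(F\text{ has a large MUF})=o(n^{-s}),\label{rare}\\
\limsup\kappa<s&\ \Longrightarrow\ \Pr(F\text{ is unsatisfiable, all MUFs large})\gg n^{-s}.\label{common}
\end{align}

\begin{theorem}\label{struct}
Fix $i\ge1$, and condition $F$ to be unsatisfiable with no MUF of excess less than $\ex_i$.
\begin{enumerate}[(i)]
\item If $\liminf\kappa>\ex_i$, then whp $F$ has exactly one MUF, and it belongs to $\mathcal H_i$. It is isomorphic to a given $H\in\mathcal H_i$ with probability asymptotic to $w(H)/\sum_{H'\in\mathcal H_i}w(H')$. If $\liminf\kappa>\ex_i+1$, the errors are $O(1/n)$.
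\item If $\limsup\kappa<\ex_i$, then whp every MUF of $F$ has more than $\e n$ variables.
\end{enumerate}
\end{theorem}

\begin{proof}
We split the conditioning event into three parts, using Lemma~\ref{ss}. In the first, exactly one MUF is not large, and it is a copy of some $H\in\mathcal H_i$. For each $H$ this has probability $(1+O(1/n))w(H)n^{-\ex_i}$. The second part consists of the other outcomes with a MUF that is not large, and has probability $O(n^{-\ex_i-1})$. The third is the whole event in \eqref{common}, since large MUFs have excess $\Omega(n)$ by Tarsi's lemma.

Part (i) now follows from \eqref{rare}, with $s=\ex_i$ or $s=\ex_i+1$. Part (ii) follows from \eqref{common}, with $s=\ex_i$.
\end{proof}

\begin{theorem}\label{expansion}
Fix $s\ge1$. The expansion
\[
\Pr(F\text{ is unsatisfiable})=\sum_{j=1}^sp_j(\a)n^{-j}+O(n^{-s-1})
\]
holds if $\liminf\kappa>s+1$, and fails if $\limsup\kappa<s+1$.
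\end{theorem}

\begin{proof}
The left side is the sum of the probability in Lemma~\ref{ss}(v) and the probability in \eqref{common}. Apply \eqref{rare} and \eqref{common}.
\end{proof}

\section{Conclusion}

\subsection{Examples}
A MUF of $r$-clauses has at least $2^r$ clauses, so Tarsi's lemma gives it excess at least $(r-2)2^r+1$. For equality, take a complete binary decision tree of depth $r$ with distinct variables at its internal nodes, and forbid each branch by a clause. Thus $\ex_1=(r-2)2^r+1$. For $3$-SAT and fixed $\kappa$, the probability of unsatisfiability is therefore $n^{-\min\{\kappa,9\}+o(1)}$. The typical obstruction jumps from eight clauses to a linear number at
\[
\a=\a_n-(1+o(1))\,\sigma\sqrt{18\log n/n}.
\]

\subsection{The questions of Scott and Sorkin}
Theorem~\ref{tail}(i) and \eqref{count} answer Question~1 of \cite{SS}, with an exponentially small bound. Their Question~2 asks for a polynomial-time algorithm that whp refutes a random unsatisfiable formula below the threshold. By Theorem~\ref{struct}, searching for the members of $\mathcal H_1$ does this whenever $\liminf\kappa>\ex_1$. We do not address their Question~3, on expected running time, or the analogous problems for coloring.

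\subsection{The boundary case}
Our proof gives no closed form for $\sigma$ and no rate for the $o(1)$ in Theorem~\ref{tail}. It therefore leaves open the case $\kappa\to\ex_i$, where small and large obstructions compete.

\begin{question}
For fixed $\kappa>0$, is the probability of a large MUF of order $n^{-\kappa}/\sqrt{\log n}$, as a Gaussian tail would suggest?
\end{question}

\end{document}
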